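\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\coker}{coker}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=2.2em}
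\title{On cohomological flatness of degenerations with isolated non-toroidal singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Felten and Zach ask which non-toroidal log singularities of a one-parameter degeneration guarantee local freeness of the reflexive Hodge sheaves and Hodge--de Rham degeneration. For isolated non-toroidal points in any dimension, we give a sufficient local criterion, consisting of a depth bound and a divisibility condition in local cohomology. The depth bound is necessary. For cones over toroidal pairs the whole criterion is necessary, which answers the question for these singularities. We classify the admissible homogeneous hypersurfaces with normal crossings away from the origin. In particular, we obtain admissible non-toroidal singularities in every dimension at least two, including one on a degeneration of quintic threefolds.
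\end{abstract}
\maketitle

\section{Introduction}

Let $S\subseteq\A^1_t$ be an open neighborhood of $0$ over $\C$. A \emph{degeneration} is a flat projective morphism $\phi\colon X\to S$ of relative dimension $d\geq2$ which is smooth over $S\setminus\{0\}$ and generically log smooth in the sense of~\cite[\S1.4]{FZ}. Thus $X$ is normal, the central fiber $X_0$ is reduced, and $\phi$ is log smooth outside a subset of codimension at least two in $X_0$. A \emph{local model} is defined in the same way, without projectivity. The reflexive log de Rham complex $\cW^\bullet$ has terms
\[
 \cW^p=(\Omega^p_{X/S})^{\vee\vee}.
\]
Following~\cite{FZ}, we call $\cW^\bullet$ \emph{cohomologically flat as a filtered complex}, or \emph{cffc}, if the sheaves $R^q\phi_*\cW^p$ are locally free and commute with base change, and the Hodge--de Rham spectral sequence degenerates at $E_1$.

Choose a projective log resolution $\pi\colon Y\to X$ which is an isomorphism away from $X_0$, and put $E=(\pi^{-1}X_0)_{\mathrm{red}}$. A point of $X_0$ is \emph{toroidal} if, \'etale locally at that point, $X$ is a toric variety and $t$ is a character.

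\begin{theorem}[Normal crossing fibers]\label{thm:steenbrink}
The sheaves $R^q(\phi\pi)_*\Omega^p_{Y/S}(\log E)$ are locally free.
\end{theorem}

\begin{theorem}[Toroidal fibers]\label{thm:toroidal}
If every point of $X_0$ is toroidal, then $\cW^\bullet$ is cffc.
\end{theorem}

The first result is due to Steenbrink~\cite[Theorem~2.11]{St77} and allows a nonreduced fiber on $Y$. For the second, see Felten, Filip, and Ruddat~\cite{FFR} and~\cite[Theorem~8.65]{Fel}. It is a main input to the logarithmic Bogomolov--Tian--Todorov theorem for toroidal log singularities.

Intrinsic mirror symmetry and the smoothing of Fano varieties lead to worse singularities. A class $\mathscr C$ of local models is \emph{admissible} if $\cW^\bullet$ is cffc for every degeneration which is \'etale locally modeled on members of $\mathscr C$. Felten and Zach ask which classes containing a non-toroidal singularity are admissible~\cite[\S1.7]{FZ}. By computation, they found many individual degenerations of surfaces which are cffc and not toroidal. They found no such degeneration of threefolds. We study their question for the following singularities.

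\begin{definition}
A point $x\in X_0$ is an \emph{isolated log singularity} if all other points of $X_0$ near $x$ are toroidal. For $q\geq1$, put
\[
 Q^{p,q}=R^q\pi_*\Omega^p_{Y/S}(\log E).
\]
\end{definition}

The singular loci of $X$ and $X_0$ may have positive dimension at such a point. By Lemma~\ref{lem:local}, the stalk $Q_x^{p,d-p}$ is naturally a submodule of the local cohomology module $H_x^{d-p+1}(\cW^p)$. We consider two conditions at $x$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\depth\cW^p_x\geq d+1-p$ for $0\leq p\leq d$.
\item $Q_x^{p,d-p}\subseteq t\,H_x^{d-p+1}(\cW^p)$ for $1\leq p\leq d-1$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $\mathscr C$ be a class of local models which contains the toroidal ones and whose non-toroidal points are isolated log singularities.
\begin{enumerate}
\item If \textup{(a)} and \textup{(b)} hold at every non-toroidal point, then $\mathscr C$ is admissible.
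\item If $\mathscr C$ is admissible, then \textup{(a)} holds at every non-toroidal point of every degeneration of class $\mathscr C$.
\end{enumerate}
\end{theorem}

For $d=2$, condition (a) only says that $X$ is Cohen--Macaulay. For $d=3$, it also requires $\cW^1|_{X_0}$ to have depth at least two at $x$. Thus threefolds meet an obstruction which is absent for surfaces. Friedman and Laza prove a related local freeness theorem for K\"ahler differentials when the fibers are higher Du Bois local complete intersections~\cite{FL}. Here the fiber need not even be Du Bois.

We next consider cones. Let $P$ be a normal projective variety of dimension $d\geq2$, let $A$ be an ample line bundle, and let $f\in H^0(P,A^w)$ have reduced divisor $D$, where $w\geq1$. Assume that $P\setminus D$ is smooth and that the pair $(P,D)$ is \emph{toroidal}, meaning \'etale locally a toric variety with an invariant divisor. Then
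\[
 X=\Spec\bigoplus_{m\geq0}H^0(P,A^m),\qquad t=f,
\]
is a local model with an isolated log singularity at its vertex. We call it the \emph{cone over $(P,D,A)$}. Write $\Omega_P^{[p]}(\log D)$ for the reflexive sheaf of logarithmic forms.

\begin{theorem}\label{thm:cone}
The following conditions are equivalent.
\begin{enumerate}
\item The class consisting of the toroidal models and the cone over $(P,D,A)$ is admissible.
\item Conditions \textup{(a)} and \textup{(b)} hold at the vertex.
\item For all $p\geq0$, $q\geq1$, and $m\geq0$, the map
\[
 H^q\bigl(P,\Omega_P^{[p]}(\log D)\otimes A^m(-D)\bigr)
 \longrightarrow H^q\bigl(P,\Omega_P^{[p]}(\log D)\otimes A^m\bigr)
\]
is surjective.
\end{enumerate}
\end{theorem}

When these conditions hold, we call the cone admissible.

\begin{corollary}\label{cor:hypersurface}
Let $f$ be a homogeneous polynomial defining a simple normal crossing divisor in $\PP^d$, with $d\geq2$. The cone $f\colon\A^{d+1}\to\A^1$ is admissible if and only if all irreducible factors of $f$ are linear, or $d=2$ and they all have degree at most two.
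\end{corollary}

For example, if $g$ is a general quintic, the pencil
\[
 x_1x_2x_3x_4(x_1+x_2+x_3+x_4)=t\,g(x_0,\ldots,x_4)
\]
gives a degeneration of Calabi--Yau threefolds which is cffc and not toroidal (Example~\ref{ex:quintic}).

Our answer to the question of Felten and Zach is complete for the cones above. We do not prove that (b) is necessary for other isolated log singularities, and we do not treat non-toroidal loci of positive dimension.

Section~\ref{sec:prelim} compares $\cW^p$ with logarithmic forms on a resolution. On the toroidal locus, the comparison follows from Wei's Hodge module realization of Danilov's complex~\cite{Wei}. Section~\ref{sec:torsion} computes the torsion of $R^q\phi_*\cW^p$ and proves Theorem~\ref{thm:main}. In Section~\ref{sec:cones}, we compactify a cone equivariantly and use weights to detect this torsion. Section~\ref{sec:examples} treats homogeneous hypersurfaces.

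\section{Preliminaries}\label{sec:prelim}

\subsection{Relative logarithmic forms}

The form $d\log t$ is a nowhere vanishing section of $\Omega^1_Y(\log E)$. Exterior multiplication by it gives exact sequences of vector bundles
\begin{equation}\label{eq:relative}
 0\longrightarrow\Omega^{p-1}_{Y/S}(\log E)\longrightarrow\Omega^p_Y(\log E)
 \longrightarrow\Omega^p_{Y/S}(\log E)\longrightarrow0.
\end{equation}
Put $\cE^p=R\pi_*\Omega^p_{Y/S}(\log E)$. The complexes $R\pi_*\Omega^p_Y(\log E)$ are independent of the resolution. By~\eqref{eq:relative} and induction on $p$, so are $\cE^p$ and $Q^{p,q}$. They commute with \'etale pullback.

\begin{lemma}\label{lem:vanishing}
If $p+q>d$, then
\[
 R^q\pi_*\Omega^p_{Y/S}(\log E)=R^q\pi_*\bigl(\Omega^p_{Y/S}(\log E)(-E)\bigr)=0.
\]
\end{lemma}

\begin{proof}
The divisor $X_0$ is Cartier and its complement is smooth. Hence
\[
 R^j\pi_*\Omega^i_Y(\log E)=R^j\pi_*\bigl(\Omega^i_Y(\log E)(-E)\bigr)=0
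 \qquad\text{for }i+j>d+1,
\]
by~\cite[Theorem~32.1]{MP} and~\cite[Theorem~2]{St85}, respectively. Splicing the sequences~\eqref{eq:relative} gives a right resolution of $\Omega^p_{Y/S}(\log E)$ with $\Omega_Y^{p+1+k}(\log E)$ in degree $k$. Apply $R\pi_*$ to this resolution and to its twist by $-E$.
\end{proof}

\subsection{Toroidal pairs}

\begin{proposition}\label{prop:toric}
Let $(Z,\Delta)$ be a toroidal pair such that $Z\setminus\Delta$ is smooth and $\Delta$ is the support of an effective Cartier divisor. Let $\nu\colon\widetilde Z\to Z$ be a log resolution which is an isomorphism away from $\Delta$, and put $\widetilde\Delta=(\nu^{-1}\Delta)_{\mathrm{red}}$.
\begin{enumerate}
\item The complexes $R\nu_*\Omega^p_{\widetilde Z}(\log\widetilde\Delta)$ and $R\nu_*\bigl(\Omega^p_{\widetilde Z}(\log\widetilde\Delta)(-\widetilde\Delta)\bigr)$ are reflexive sheaves in degree zero.
\item Suppose that $t\colon Z\to S$ is invertible away from $\Delta$ and that $d\log t$ vanishes nowhere in $\Omega^1_{\widetilde Z}(\log\widetilde\Delta)$. Then $R\nu_*\Omega^p_{\widetilde Z/S}(\log\widetilde\Delta)$ is also a reflexive sheaf in degree zero.
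\end{enumerate}
\end{proposition}

\begin{proof}
Let $j$ be the inclusion of $Z\setminus\Delta$. Up to shift, the complexes in (1) are the graded de Rham complexes of the $j_*$- and $j_!$-extensions of the constant Hodge module. For a partially sorted toroidal triple $(Z,!B,*C)$, Wei identifies the graded de Rham complex of the ordered extension with Danilov's reflexive sheaves~\cite[Theorems~1.7 and~5.2]{Wei}. Partial sortedness means that, in every cone without a ray of $B$, the unmarked rays are the rays of a face. This is automatic for $(B,C)=(\Delta,0)$. For $(B,C)=(0,\Delta)$, a monomial local equation of the Cartier divisor cuts out the required face. This proves (1).

For (2), the vanishing of higher direct images follows from~\eqref{eq:relative} by induction on $p$. The same sequence exhibits $\nu_*\Omega^p_{\widetilde Z/S}(\log\widetilde\Delta)$ as the kernel of a map from the reflexive sheaf $\nu_*\Omega^{p+1}_{\widetilde Z}(\log\widetilde\Delta)$ to a torsion-free sheaf. Such a kernel is reflexive.
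\end{proof}

In particular, $\cE^p\simeq\cW^p$ at toroidal points and away from $X_0$. The torsion-free sheaf $\pi_*\Omega^p_{Y/S}(\log E)$ therefore has reflexive hull $\cW^p$.

\subsection{Local cohomology}

Let $x$ be an isolated log singularity, and choose an affine neighborhood $V$ containing no other non-toroidal point. For $q\geq1$, restriction defines a map
\[
 \lambda^{p,q}\colon Q_x^{p,q}=H^q(V,\cE^p)\longrightarrow
 H^q(V\setminus\{x\},\cW^p)=H_x^{q+1}(\cW^p).
\]
Its source has finite length.

\begin{lemma}\label{lem:local}
The map $\lambda^{p,q}$ is injective for $p+q=d$ and bijective for $p+q<d$. Condition \textup{(a)} holds if and only if $Q_x^{p,q}=0$ whenever $q\geq1$ and $p+q<d$. Conditions \textup{(a)} and \textup{(b)} together are equivalent to
\begin{equation}\label{eq:star}
 \lambda^{p,q}(Q_x^{p,q})\subseteq t\,H_x^{q+1}(\cW^p)
 \qquad\text{for all }p\geq0,\ q\geq1.
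\end{equation}
\end{lemma}

\begin{proof}
We have $\Omega^d_{Y/S}(\log E)\simeq\omega_Y(E)$. By local and Grothendieck duality, $H_x^i(\cE^p)$ is therefore Matlis dual to the stalk of
\[
 R^{d+1-i}\pi_*\bigl(\Omega^{d-p}_{Y/S}(\log E)(-E)\bigr).
\]
This vanishes for $p+i\leq d$ by Lemma~\ref{lem:vanishing}. The local cohomology sequence gives the first assertion. The second follows, since $H_x^0(\cW^p)=H_x^1(\cW^p)=0$ by reflexivity.

For $p+q<d$, Nakayama's lemma now shows that~\eqref{eq:star} is equivalent to $Q_x^{p,q}=0$. For $p+q>d$, it holds by Lemma~\ref{lem:vanishing}. For $(p,q)=(0,d)$, it holds because $t$ acts surjectively on the top local cohomology module $H_x^{d+1}(\cO_X)$. The remaining cases are condition (b).
\end{proof}

\section{Torsion in the Hodge sheaves}\label{sec:torsion}

Let $\phi\colon X\to S$ be a degeneration with only finitely many non-toroidal points. Since $S$ is affine, we identify sheaves on $S$ with their modules of sections. Put $H^{p,q}=H^q(X,\cE^p)$. These modules are torsion-free by Theorem~\ref{thm:steenbrink}. For $q\geq1$, taking germs gives
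\[
 r^{p,q}\colon H^{p,q}\longrightarrow\bigoplus_xQ_x^{p,q}.
\]

\begin{proposition}\label{prop:torsion}
The sheaves $\phi_*\cW^p$ and $R^1\phi_*\cW^p$ are torsion-free. For $q\geq1$, the torsion submodule of $R^{q+1}\phi_*\cW^p$ is $\coker r^{p,q}$. The complex $\cW^\bullet$ is cffc if and only if all the maps $r^{p,q}$ are surjective.
\end{proposition}

\begin{proof}
Put $\mathcal V^p=\pi_*\Omega^p_{Y/S}(\log E)$. The cohomology sheaves of $\tau_{\geq1}\cE^p$ have finite support. The truncation triangle thus gives an injection $H^1(X,\mathcal V^p)\hookrightarrow H^{p,1}$ and exact sequences
\[
 0\longrightarrow\coker r^{p,q}\longrightarrow H^{q+1}(X,\mathcal V^p)
 \longrightarrow H^{p,q+1}\qquad(q\geq1).
\]
Hence $H^1(X,\mathcal V^p)$ is torsion-free, and $\coker r^{p,q}$ is the torsion of the middle term.

The quotient $\cW^p/\mathcal V^p$ has finite length. Its connecting map to the torsion-free module $H^1(X,\mathcal V^p)$ is zero. It follows that $H^i(X,\mathcal V^p)\simeq H^i(X,\cW^p)$ for all $i\geq1$. Also, $H^0(X,\cW^p)$ is torsion-free. This proves the assertions about torsion.

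Suppose that there is no torsion. The sheaves $\cW^p$ are flat over $S$ and all their higher direct images are locally free, so these direct images commute with base change. The differentials of the Hodge--de Rham spectral sequence are $\cO_S$-linear and vanish over $S\setminus\{0\}$. Page by page, they are maps between locally free sheaves, so they vanish on $S$. The filtered direct image then splits over the affine curve $S$, and degeneration persists after base change. Conversely, cffc excludes torsion by definition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be a degeneration of class $\mathscr C$. Its non-toroidal locus is closed and discrete, hence finite.

\emph{Sufficiency.} Conditions (a) and (b) are \'etale local, so~\eqref{eq:star} holds at each non-toroidal point $x$. Let $\cE_0^p$ be the cone of multiplication by $t$ on $\cE^p$. Fix $q\geq1$ and $\xi\in Q_x^{p,q}=H^q(V,\cE^p)$. By~\eqref{eq:star}, the restriction of $\xi$ to $V\setminus\{x\}$ is divisible by $t$. Its image $\overline\xi\in H^q(V,\cE_0^p)$ therefore vanishes on $V\setminus\{x\}$ and lifts to $H_x^q(\cE_0^p)$. By excision, this lift defines a class in $H^q(X,\cE_0^p)$ with germ $\overline\xi$ at $x$ and germ zero elsewhere.

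Since $H^{p,q+1}$ has no $t$-torsion, the class comes from an element $\eta\in H^{p,q}$. The map $Q^{p,q}/tQ^{p,q}\to\mathcal H^q(\cE_0^p)$ is injective, so $r^{p,q}(\eta)\equiv\xi$ modulo $t$. Thus $r^{p,q}$ is surjective modulo $t$. As $t$ is nilpotent on its target, it is surjective. Proposition~\ref{prop:torsion} applies.

\emph{Necessity of the depth bound.} Let $L$ be very ample on $X$, and take a general $B\in|2L|$. It avoids the non-toroidal points. By Bertini, it is transverse to the torus orbits in a finite collection of charts covering the rest of $X_0$. Shrink $S$ so that $B$ is smooth over $S\setminus\{0\}$, and let $X'\to X$ be the double cover branched along $B$.

At a toroidal point, $X$ is \'etale locally the product of a transverse toric slice and an orbit. The function $t$ is a character of the slice times a unit. This character is primitive because $X_0$ is reduced, so the torus action on the slice absorbs the unit. By transversality, an equation of $B$ can replace one coordinate on the orbit. Extracting its square root leaves the local model unchanged. Away from $B$, the cover is \'etale. Hence $X'$ is a degeneration of class $\mathscr C$, and its maps $r^{p,q}$ are surjective.

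These maps are equivariant for the covering involution. The anti-invariant summand of $H^{p,q}(X')$ is locally free, and its fiber at $s\ne0$ is
\[
 H^q\bigl(X_s,\Omega^p_{X_s}(\log B_s)\otimes L^{-1}\bigr).
\]
This group vanishes for $p+q<d$ by logarithmic Akizuki--Nakano vanishing~\cite[3.16 and~6.4]{EV}. A non-toroidal point $x$ has two preimages, which contribute a copy of $Q_x^{p,q}$ to the anti-invariant part of the target. Surjectivity forces $Q_x^{p,q}=0$ for $q\geq1$ and $p+q<d$. Lemma~\ref{lem:local} gives (a).
\end{proof}

\section{Cones over toroidal pairs}\label{sec:cones}

Let $X$ be the cone over $(P,D,A)$, with vertex $x$. Put $U=P\setminus D$ and
\[
 \cF^p=\Omega_P^{[p]}(\log D),\qquad M_m^{p,q}=H^q(P,\cF^p\otimes A^m).
\]
The group $\mathbb G_m$ acts on $X$, and $t$ has weight $w$. The map in Theorem~\ref{thm:cone}(3) is $t\colon M_{m-w}^{p,q}\to M_m^{p,q}$.

\subsection{The local conditions}

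Let $T=\Spec_P\bigoplus_{m\geq0}A^m$ be the total space of $A^{-1}$. The map $T\to X$ contracts the zero section to $x$. Compactify $T$ to a $\PP^1$-bundle $\overline T\to P$, with homogeneous coordinates $[u:s]$ such that $u=0$ is the zero section and $T=\{s\ne0\}$. Set
\[
 Z=\{fu^w=ts^w\}\subset\overline T\times\A^1_t,\qquad
 \Delta=\{ts=0\}_{\mathrm{red}},
\]
and let $\rho\colon Z\to P$ be the projection. The open set $\{s\ne0\}$ of $Z$ is $T$.

On $\{u\ne0\}$, the map $\rho$ is locally a base change of $(t,s)\mapsto ts^w$. Thus $\rho$ is flat. Over the points of codimension at most one in $P$, the variety $Z$ is smooth. It is also Cohen--Macaulay, hence normal. On a toric chart of $P$, we may assume that $f$ is a character, after extracting a $w$th root of a unit. The binomial equation then shows that $(Z,\Delta)$ is toroidal and that $t$ is locally a character.

\begin{lemma}\label{lem:pullback}
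Let $\nu\colon\widetilde Z\to Z$ be a $\mathbb G_m$-equivariant log resolution which is an isomorphism away from $\Delta$. Then
\[
 R\nu_*\Omega^p_{\widetilde Z/\A^1}(\log\widetilde\Delta)\simeq\rho^*\cF^p.
\]
\end{lemma}

\begin{proof}
The form $d\log t$ takes the value $w$ on the logarithmic vector field of the action, so it vanishes nowhere. By Proposition~\ref{prop:toric}, the left side is a reflexive sheaf. The right side is reflexive by flatness. It suffices to compare them over the locus where $P$ and $D$ are smooth. There the relation
\[
 d\log t=d\log f+w\,d\log(u/s)
\]
shows that pullback identifies $\rho^*\Omega^1_P(\log D)$ with the relative logarithmic one-forms.
\end{proof}

Restricting to $T$ and to the complement of its zero section gives, for $q\geq1$,
\begin{equation}\label{eq:graded}
 Q_x^{p,q}=\bigoplus_{m\geq0}M_m^{p,q}
 \ \subseteq\ \bigoplus_{m\in\mathbb Z}M_m^{p,q}=H_x^{q+1}(\cW^p).
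\end{equation}
The inclusion is $\lambda^{p,q}$. Lemma~\ref{lem:local} therefore proves the equivalence of (2) and (3) in Theorem~\ref{thm:cone}.

\subsection{An equivariant compactification}

Let $\cX'$ be the image of $Z$ in the product of the projective cone with $\A^1$. This is Pinkham's fiberwise compactification~\cite{Pin}. It is obtained from $Z$ by contracting $\{u=0\}$ to $x$, and it contains $X$ as the complement of $H=\{s=0\}$. Its central fiber is reduced. Its other fibers may be singular along $H$, and we must resolve them without creating a multiple component over $t=0$. We use a divisorial algebra on toric charts, as in~\cite[Proposition~3.1]{Wei}.

\begin{lemma}\label{lem:compactification}
There is an equivariant projective birational morphism $\cX\to\cX'$, which is an isomorphism over $X$, such that $\cX\to\A^1$ is a degeneration and is toroidal away from $x$. Over $t\ne0$, the inverse image of $H$ has simple normal crossing support.
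\end{lemma}

\begin{proof}
Take a log resolution $N$ of $(\cX',H)$ over $t\ne0$ which is functorial for smooth morphisms~\cite[Theorems~3.35 and~3.36]{Kol}. It is a composition of blow-ups with centers over $H$. Choose an effective divisor $\sum a_iF_i$ on $N$, supported over $H$, whose negative is relatively ample. On all of $\cX'$, define
\[
 \mathcal I_m=\{h\in\cO_{\cX'}:\operatorname{ord}_{F_i}h\geq ma_i\text{ for all }i\},
 \qquad \cX=\Proj_{\cX'}\bigoplus_{m\geq0}\mathcal I_m.
\]
This construction is equivariant. It gives $X$ over $X$ and $N$ over $t\ne0$.

On a sufficiently small toric chart at a point of $H$, functoriality makes $N$ toric. The branches of the $F_i$ correspond to lattice vectors $v_i$ on which the character $t$ has order zero. The algebra above is the semigroup algebra of the cone over the rational polyhedron
\[
 \{e\in\sigma^\vee:\langle e,v_i\rangle\geq a_i\text{ for all }i\},
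\]
where $\sigma$ is the cone of the chart. It is finitely generated by Gordan's lemma. Its relative Proj is the toric variety of the normal fan, whose rays are among the rays of $\sigma$ and the $\mathbb R_{\geq0}v_i$. No divisor is added over $t=0$. Thus $\cX$ is normal, its central fiber is reduced, and it is toroidal away from $x$.
\end{proof}

\subsection{Necessity of the criterion}

\begin{lemma}\label{lem:weights}
For the degeneration $\cX$, suppose that $p+q=d$ and $q\geq1$. For each $m\geq0$, the weight-$m$ part of the image of $r^{p,q}$ lies in $tM_{m-w}^{p,q}$.
\end{lemma}

\begin{proof}
Choose an equivariant log resolution $\cY\to\cX$ which is an isomorphism over $t\ne0$, dominates $Z$, and on which $\widetilde\Delta$ has simple normal crossings. Allowing logarithmic poles over $H$ and applying Lemma~\ref{lem:pullback} factors $r^{p,q}$ equivariantly as
\begin{equation}\label{eq:factor}
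 H^{p,q}\longrightarrow H^q(Z,\rho^*\cF^p)
 \longrightarrow H^q(T,\rho^*\cF^p)=\bigoplus_{m\geq0}M_m^{p,q}.
\end{equation}
Since $Z$ is closed in a $\PP^1$-bundle over $P\times\A^1$, we have $R^i\rho_*\cO_Z=0$ for $i>0$. Write $\rho_*\cO_Z=\bigoplus_{m\geq0}\mathcal R_m$, where $\mathcal R_m\subseteq A^m$ by restriction to $T$ and $\mathcal R_0=\cO_P$. By the projection formula, the second map in~\eqref{eq:factor} is induced in weight $m$ by
\[
 \cF^p\otimes^L\mathcal R_m\longrightarrow\cF^p\otimes A^m.
\]

\emph{Positive weights.} Over a point of $D\times\{0\}$, the variety $Z$ contains the entire $\PP^1$-fiber. A function of positive weight is constant on this fiber, and hence zero. As $D$ is reduced, $\mathcal R_m\subseteq A^m(-D)$ for $m>0$. This proves the assertion in these weights.

\emph{Weight zero.} Proposition~\ref{prop:toric}(1) for $(P,D)$ identifies $t\colon M_{-w}^{p,q}\to M_0^{p,q}$ with
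\[
 \Gr_F^pH_c^d(U)\longrightarrow\Gr_F^pH^d(U).
\]
Let $\alpha\in M_0^{p,q}$ be the image of a class $\eta\in H^{p,q}$ of weight zero. The first map in~\eqref{eq:factor} sends $\eta$ to $\rho^*\alpha$. Restrict this equality to the smooth projective fiber $\cX_1$. It shows that the pullback of $\alpha$ under the finite \'etale cover $X_1\to U$ comes from $\Gr_F^pH^d(\cX_1)$. This pullback therefore lies in $\Gr_F^pW_dH^d(X_1)$. Taking the trace gives $\alpha\in\Gr_F^pW_dH^d(U)$.

By strictness, it remains to show that $H_c^d(U)$ surjects onto $W_dH^d(U)$. Resolve $(P,D)$ by blow-ups over $D$, obtaining $(\widetilde P,\widetilde D)$. Since $D$ is ample, some ample divisor on $\widetilde P$ is supported on $\widetilde D$. The image $K$ of $H_c^d(U)$ in $H^d(\widetilde P)$ restricts to zero on every component of $\widetilde D$. Hence it is a Hodge substructure of the primitive cohomology for this ample divisor. The Hodge--Riemann relations give $H^d(\widetilde P)=K\oplus K^\perp$. By Poincar\'e duality, $K^\perp$ is the kernel of restriction to $U$. Thus $K$ and $H^d(\widetilde P)$ have the same image in $H^d(U)$, namely $W_dH^d(U)$.
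\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
We have proved that (2) and (3) are equivalent, and Theorem~\ref{thm:main}(1) shows that they imply (1). Assume (1). The degeneration $\cX$ of Lemma~\ref{lem:compactification} belongs to the admissible class. By Theorem~\ref{thm:main}(2) and Lemmas~\ref{lem:vanishing} and~\ref{lem:local}, we have $Q_x^{p,q}=0$ for $q\geq1$ and $p+q\ne d$. By~\eqref{eq:graded}, the targets in (3) vanish in these degrees. For $p+q=d$, the map $r^{p,q}$ is surjective by Proposition~\ref{prop:torsion}. Lemma~\ref{lem:weights} then gives $M_m^{p,q}=tM_{m-w}^{p,q}$ for all $m\geq0$.
\end{proof}

\begin{example}
Admissibility does not force $Q^{p,q}=0$. Take $P=\PP^1\times\PP^1$, $A=\cO(1,1)$, and a smooth $D\in|A|$. The residue sequence and the K\"unneth formula show that the only nonzero $M_m^{p,q}$ with $m\geq0$ and $q\geq1$ is $M_0^{1,1}=H^2(U)\simeq\C$. It is spanned by the difference of the two rulings. This class restricts to zero on $D$, so it comes from $H_c^2(U)$. Hence the cone $xy=z^2-t^2$ is admissible, although $Q_x^{1,1}\simeq\C$.
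\end{example}

\section{Homogeneous hypersurfaces}\label{sec:examples}

\begin{proof}[Proof of Corollary~\ref{cor:hypersurface}]
Write $f=f_1\cdots f_r$, with $e_i=\deg f_i$ and $e=\max e_i$. The condition in the corollary is $(d-1)e\leq d$. On $\A^{d+1}\setminus\{0\}$, the relative logarithmic one-forms are generated by the $dx_j$ and the $d\log f_i$. The relations are $df_i=f_i\,d\log f_i$ and $\sum_i d\log f_i=0$. Descending to $\PP^d$ gives Ancona's resolution (see~\cite{Ang})
\[
 0\longrightarrow\mathcal A=\bigoplus_{i=1}^r\cO(-e_i)
 \longrightarrow\mathcal B=\cO(-1)^{d+1}\oplus\cO^{r-1}
 \longrightarrow\cF^1\longrightarrow0.
\]
Thus $\cF^p$ has a left resolution with terms $\operatorname{Sym}^k\mathcal A\otimes\bigwedge^{p-k}\mathcal B$ for $0\leq k\leq p$. Each term is a sum of line bundles $\cO(-n)$ with $n\leq pe$.

Suppose that $(d-1)e\leq d$. For $p\leq d-1$ and $m\geq0$, these terms have no higher cohomology after twisting by $\cO(m)$. Hence $M_m^{p,q}=0$ for $q\geq1$. The same holds for $p=d$ by Lemma~\ref{lem:vanishing} and~\eqref{eq:graded}. The cone is admissible by Theorem~\ref{thm:cone}.

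Suppose instead that $(d-1)e\geq d+1$, so that $e\geq2$. Take $p=d-1$ and $m=(d-1)e-d-1\geq0$. After twisting by $\cO(m)$, the last term of the resolution has a summand $\cO(-d-1)$. All summands of the other terms have degree at least $-d$. Therefore
\[
 M_m^{d-1,1}\simeq H^d\bigl(\PP^d,(\operatorname{Sym}^{d-1}\mathcal A)(m)\bigr)\ne0.
\]
On $V=\A^{d+1}\setminus\{0\}$, the bundle $\cW^{d-1}$ is isomorphic to the sheaf of vector fields annihilating $f$. It is thus the kernel of $\cO_V^{d+1}\to J\cO_V$, where $J$ is the Jacobian ideal of $f$. Since $H^1(V,\cO_V)=0$, we obtain
\[
 \bigoplus_{n\in\mathbb Z}M_n^{d-1,1}=H^1(V,\cW^{d-1})
 \simeq H^0(V,J\cO_V)/J\subseteq\C[x_0,\ldots,x_d]/J.
\]
Euler's formula gives $f\in J$, so $t$ acts by zero on this module. Condition (3) of Theorem~\ref{thm:cone} fails.
\end{proof}

\begin{example}\label{ex:quintic}
For $d\geq2$, put $f=x_1\cdots x_{d+1}(x_1+\cdots+x_{d+1})$, and let $g(x_0,\ldots,x_{d+1})$ be a general form of degree $d+2$. After shrinking $S$, the pencil
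\[
 X=\{f=tg\}\subset\PP^{d+1}\times S
\]
is a degeneration of Calabi--Yau $d$-folds. Away from $x=[1:0:\cdots:0]$, the divisor of $f$ has normal crossings and $\{g=0\}$ is transverse to its strata. The local equations are $z_1\cdots z_k=t$ or $z_1\cdots z_k=tz_0$, which are toroidal.

At $x$, the function $g$ is a unit. Dividing the affine coordinates by a $(d+2)$th root of $g$ identifies the germ \'etale locally with the cone $f=t$. Its central fiber has multiplicity $d+2$ in a smooth variety of dimension $d+1$. The pair $(X,X_0)$ is therefore not log canonical at $x$, so $x$ is not toroidal. By Corollary~\ref{cor:hypersurface}, the complex $\cW^\bullet$ is cffc. The case $d=3$ is the quintic pencil in the introduction.
\end{example}

\end{document}
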